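# Complexes of oriented matroids have ample completions but need not extend to oriented matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle two conjectures on complexes of oriented matroids (COMs). Bandelt, Chepoi and Knauer conjectured that every COM is a fiber of an oriented matroid. We give a counterexample with six elements and rank 2, the least possible rank. We also show that there are infinitely many minor-minimal counterexamples, and that recognizing fibers is NP-hard. Chepoi, Knauer and Philibert conjectured that every COM has an ample completion of the same VC-dimension. We prove this, with a completion that shatters no new set.

## 1. Introduction

Let $E$ be a finite set and let $X,Y\in\{+,-,0\}^E$. Write $X^0=\{e:X_e=0\}$ and $S(X,Y)=\{e:X_eY_e=-\}$. The composition $X\circ Y$ equals $X_e$ where $X_e\ne0$, and $Y_e$ elsewhere. Write $X\le Y$ if $X_e\in\{0,Y_e\}$ for all $e$.

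Say that $Z$ *eliminates* $f\in S(X,Y)$ *between $X$ and $Y$* if $Z_f=0$ and $Z$ agrees with $X\circ Y$ outside $S(X,Y)$. This condition is symmetric in $X$ and $Y$.

A *COM* [2] is a nonempty set $\mathcal L\subseteq\{+,-,0\}^E$ of *covectors* such that, for all $X,Y\in\mathcal L$:

- **(FS)** $X\circ-Y\in\mathcal L$.
- **(SE)** For each $f\in S(X,Y)$, some $Z\in\mathcal L$ eliminates $f$ between $X$ and $Y$.

An *oriented matroid* (OM) is a COM containing the zero vector. A COM is *simple* if each coordinate takes all three signs and each product of two distinct coordinates takes both nonzero signs. Its *topes* are its covectors with no zero entry. They induce an isometric subgraph of the hypercube, that is, a partial cube, called the *tope graph*.

A set of sign vectors *shatters* $D\subseteq E$ if its restriction to $D$ contains $\{+,-\}^D$. Its *VC-dimension* is the largest size of a shattered set. For a COM this number is also called the *rank*. A set $\mathcal A\subseteq\{+,-\}^E$ is *ample*, or *lopsided* [1, 12], if for every shattered $D$ it contains a whole subcube with free coordinates $D$.

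### The fiber conjecture

A COM $\mathcal L$ on $E$ is a *fiber* if there are an OM $\mathcal M$ on a set $E\sqcup A$ and a sign vector $R$ on $A$ such that
$$\mathcal L=\{X|_E : X\in\mathcal M,\ X|_A=R\}.$$

Bandelt, Chepoi and Knauer conjectured that every COM is a fiber [2, Conjecture 1]. In graph terms, every tope graph of a COM would be a convex subgraph of the tope graph of an OM [10].

The conjecture holds for affine OMs. It also holds for *realizable* COMs, the sets of sign vectors of finitely many affine functions on an open convex set. These include all convex geometries [4]. Non-realizable COMs were given in [11, 12], but those examples are built from OMs. Hochstättler, Keip and Knauer [9] extended the Varchenko determinant formula from fibers to all COMs in support of the conjecture, which they described as out of reach.

**Theorem 1.** There is a simple COM of rank 2, with 6 elements and 18 topes, that is not a fiber. Every simple COM of smaller rank is a fiber.

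A *minor* of a COM is obtained by prescribing the signs of some elements, and then dropping these elements and possibly others. Minors of fibers are fibers.

**Theorem 2.**

1. There are infinitely many minor-minimal COMs that are not fibers, even in rank at most 3.
2. A gated amalgam of two realizable COMs need not be a fiber.
3. It is NP-hard to decide whether a simple COM of rank 4, given by its list of covectors, is a fiber.

### The ample completion conjecture

Motivated by sample compression, Chepoi, Knauer and Philibert conjectured that the topes of a COM of VC-dimension $d$ lie in an ample set of VC-dimension $d$ [7, Conjecture 1]. They proved this for $d=2$ [6], for OMs, and for complexes of uniform OMs [7]. The statement fails for general partial cubes [7]. For arbitrary set families, an exponential increase of the dimension can be necessary [5].

**Theorem 3.** The tope set of every simple COM is contained in an ample set that shatters exactly the same sets. In particular, the two have the same VC-dimension.

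An ample set has as many members as shattered sets [1]. Hence this completion also has the least possible cardinality.

### Methods

The proofs have parallels with two techniques of Polat's paper on partial cubes [16].

First, Polat proves closure under gated amalgams by moving the vertices in question into one piece with the gate map. A similar argument verifies the COM axioms for many pieces glued simultaneously (Lemma 6). Being a fiber does not survive such gluing. The obstruction resembles the failure of matroid amalgamation [17], and the fact that a Möbius band of three squares has no linear embedding (see [13, §8.5]).

Second, Polat characterizes partial cubes by treating one halfspace at a time and following convex sets through contractions and expansions, operations due to Mulder and Chepoi. We prove Theorem 3 by expanding along a halfspace and its enlarged complement, and then contracting the old class of edges.

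## 2. Preliminaries

We write $X[e\to s]$ for $X$ with its $e$-entry replaced by $s$.

COMs are closed under composition, and their minors are COMs [2]. If a COM $\mathcal L$ shatters $D$, then (SE) and induction on the number of zeros give $\mathcal L|_D=\{+,-,0\}^D$. In particular, **some covector vanishes on $D$**. If $\mathcal L$ has a tope, composing with it shows that $\mathcal L$ and its tope set shatter the same sets.

Two sign vectors are *orthogonal*, written $U\perp X$, if the products $U_eX_e$ are all zero or include both signs. The *vectors* of an OM are the sign vectors orthogonal to all its covectors. We use two standard facts [3, Chapter 3].

- The vectors form an OM. So they are closed under negation and satisfy (SE).
- The sets containing the support of no nonzero vector are the independent sets of a matroid. Each element of the support of a vector lies in the closure of the rest of that support.

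**Lemma 4.** If $\mathcal L$ is a fiber, there is an OM $\mathcal N\supseteq\mathcal L$ on $E$ with the following property. If $U$ is orthogonal to all of $\mathcal L$ and is supported in $X^0$ for some $X\in\mathcal L$, then $U$ is a vector of $\mathcal N$.

*Proof.* With $\mathcal M$ and $R$ as in the definition, put
$$\mathcal N=\{Y|_E:Y\in\mathcal M,\ Y\text{ vanishes on }R^0\}.$$
This is an OM containing $\mathcal L$. For any such $Y$, the covector $(X,R)\circ Y$ of $\mathcal M$ equals $R$ on $A$. Hence $X\circ Y|_E\in\mathcal L$. This covector agrees with $Y$ on $X^0$, so $U\perp Y|_E$. ∎

**Lemma 5.** Let $F$ be independent in an OM, and let $u_1,u_2,u_3\notin F$ be distinct. Suppose that for each $i$ some covector vanishes on $F\cup\{u_i\}$ and is positive on the other two $u_k$. Then $F\cup\{u_1,u_2,u_3\}$ is independent.

*Proof.* Let $U$ be a vector supported in this set. Orthogonality gives $U_{u_1}=-U_{u_2}$, $U_{u_2}=-U_{u_3}$ and $U_{u_3}=-U_{u_1}$. So these three entries vanish. Then $U$ is supported in $F$, and $U=0$. ∎

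## 3. Proof of Theorem 1

Consider six affine functions on $\mathbb R^2$:
$$a=y,\quad b=x,\quad c=1-y,\quad d=2-x-y,\quad p=2+x-y,\quad q=x+y.$$
Let $\mathcal P$ be the simple realizable COM of their sign vectors. Let $\mathcal Q$ be the COM consisting of the nine sign vectors that are positive on $b,d,p,q$. Put
$$\mathcal L=\mathcal P\cup\mathcal Q .$$

Since $a+c=1$, every member of $\mathcal P$ is positive on $a$ or on $c$. Conversely, the five members of $\mathcal Q$ that are positive on $a$ or on $c$ belong to $\mathcal P$. They occur on the segment $x=\frac12$, $-\frac12<y<\frac32$.

**$\mathcal L$ is a COM.** If $X\in\mathcal Q$, then $X\circ-Y\in\mathcal Q$ for every $Y$. It remains to check both axioms for $X\in\mathcal P$ and $Y\in\mathcal Q$.

Choose $h\in\{a,c\}$ with $X_h=+$, and put $Y'=Y[h\to+]\in\mathcal P$. Then $X\circ-Y=X\circ-Y'\in\mathcal P$, which proves (FS).

Let $f\in S(X,Y)$. If $f\in\{a,c\}$, then $(Y\circ X)[f\to0]\in\mathcal Q$ eliminates $f$. Otherwise let $Z\in\mathcal P$ eliminate $f$ between $X$ and $Y'$. Since $Z_h=+=(X\circ Y)_h$, it also eliminates $f$ between $X$ and $Y$.

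**Size and rank.** The COM $\mathcal L$ is simple because it contains $\mathcal P$. The six lines have four double points, $ad$, $ap$, $bc$ and $cd$. They have three triple points, $(0,0)$, $(0,2)$ and $(-1,1)$, which correspond to the identities
$$a+b-q=0,\qquad 2b+d-p=0,\qquad 2c+q-p=0. \tag{1}$$
Thus $\mathcal P$ has $1+6+4+3\cdot2=17$ topes, and $\mathcal Q$ adds one.

Let $U_1,U_2,U_3$ be the sign vectors of the coefficients in (1). They are orthogonal to $\mathcal P$. Each takes both signs on $\{b,d,p,q\}$, so they are also orthogonal to $\mathcal Q$. Their supports are therefore not shattered. These supports are the only zero sets in $\mathcal L$ with more than two elements. Since $\{a,c\}$ is shattered, $\mathcal L$ has rank 2.

**$\mathcal L$ is not a fiber.** Suppose it is, and take $\mathcal N$ from Lemma 4. Then $U_1,U_2,U_3$ are vectors of $\mathcal N$. So the closure of $\{a,b,d\}$ contains $q$ and $p$, and hence $c$. Thus $\{a,b,c,d\}$ is dependent.

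On the other hand, $\{a\}$ is independent, and $\mathcal L$ has covectors whose restrictions to $(a,b,c,d)$ are
$$(0,0,+,+),\qquad(0,+,0,+),\qquad(0,+,+,0).$$
They come from the point $(0,0)$, from $\mathcal Q$, and from the point $(2,0)$. By Lemma 5, $\{a,b,c,d\}$ is independent, a contradiction.

**Smaller rank.** A partial cube containing a cycle shatters two coordinates. So the tope graph of a simple COM of rank at most 1 is a tree, whose edges correspond to $E$. Root the tree and reorient so that the root is the all-minus tope.

Define an open convex set in $\mathbb R^E$ by requiring $x_f<x_e$ whenever $e$ is a proper ancestor of $f$, and $x_e+x_f<0$ whenever $e,f$ are incomparable. The positive supports of its topes are exactly the edge sets of paths starting at the root. A simple COM is determined by its topes [2, Proposition 1]. So the given COM is realizable, and hence a fiber. ∎

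## 4. Gluing along gates: proof of Theorem 2

For $\sigma\subseteq E$, let $g_\sigma(Y)$ agree with $Y$ on $\sigma$ and be positive elsewhere. If $Y$ and $g_\sigma(Y)$ are topes, then $g_\sigma(Y)$ is the *gate* of $Y$ in the set of topes positive outside $\sigma$: it lies on a shortest path from $Y$ to each of them.

**Lemma 6.** Let $\Sigma$ be a nonempty family of subsets of $E$. For each $\sigma\in\Sigma$, let $\mathcal L_\sigma$ be a COM on $E$ whose covectors are positive outside $\sigma$. Put $\mathcal L=\bigcup_\sigma\mathcal L_\sigma$. If $g_\sigma(\mathcal L)\subseteq\mathcal L_\sigma$ for all $\sigma$, then $\mathcal L$ is a COM.

*Proof.* If $X\in\mathcal L_\sigma$ and $Y\in\mathcal L$, then $X\circ-Y=X\circ-g_\sigma(Y)\in\mathcal L_\sigma$.

For (SE), let $f\in S(X,Y)$. By symmetry assume $X_f=-$, and let $X\in\mathcal L_\sigma$. Then $f\in\sigma$. Eliminate $f$ between $X$ and $g_\sigma(Y)$ in $\mathcal L_\sigma$. The result has the required entries on $\sigma$. Outside $\sigma$ it is positive, as is $X\circ Y$. ∎

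### Encoding order constraints

An *order system* of width $m\ge1$ consists of a nonempty finite set $I$ and a set of *constraints* $(i,k,J)$, where $i,k\in I$ are distinct and $\emptyset\ne J\subseteq\{1,\dots,m\}$. A *solution* is a family of positive reals $\lambda_{ij}$, for $i\in I$ and $1\le j\le m$, such that every constraint $(i,k,J)$ satisfies
$$\lambda_{ij}<\lambda_{kj}\quad\text{for some }j\in J.$$

Given an order system, put
$$B=\{b_1,\dots,b_m\},\qquad F=\{a\}\cup B,\qquad E=F\cup\{c_i,d_i:i\in I\}.$$
Let $\Sigma$ consist of the following sets:

- $\pi_i=F\cup\{c_i,d_i\}$, for each $i\in I$;
- $\tau_\gamma=\{c_i,d_k\}\cup\{b_j:j\notin J\}$, for each constraint $\gamma=(i,k,J)$.

Let $C_i$ be the sign vector that is positive on $\{a,c_i\}$, negative on $B\cup\{d_i\}$, and zero elsewhere. Define
$$\mathcal L_\sigma=\{X: X\text{ is positive outside }\sigma,\text{ and }X\perp C_i\text{ for all }i\},\qquad \mathcal L=\bigcup_{\sigma\in\Sigma}\mathcal L_\sigma .$$

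If $\sigma\ne\pi_i$, then $C_i$ takes both signs outside $\sigma$. For $\sigma=\pi_k$ use $c_i$ and $d_i$. For $\sigma=\tau_\gamma$ use $a$ and any $b_j$ with $j\in J$. So the condition $X\perp C_i$ is automatic in $\mathcal L_\sigma$ unless $\sigma=\pi_i$.

Hence $\mathcal L_{\tau_\gamma}$ allows every sign pattern on $\tau_\gamma$. Likewise, $\mathcal L_{\pi_i}$ allows exactly the patterns on $\pi_i$ orthogonal to $C_i$. These are the sign vectors of the points of any linear hyperplane in $\mathbb R^{\pi_i}$ whose normal has signs $C_i$. Thus every $\mathcal L_\sigma$ is a COM. The same observation gives $g_\sigma(\mathcal L)\subseteq\mathcal L_\sigma$. By Lemma 6, **$\mathcal L$ is a COM**.

Each $C_i$ has at least two entries of each sign. So $\mathcal L$ contains every sign vector with at most one non-positive entry, and is simple.

Every shattered set lies in some $\sigma\in\Sigma$. The set $\pi_i$ is not shattered, all its proper subsets are, and $|\tau_\gamma|\le m+1$. So $\mathcal L$ has rank $m+2$. It has at most $3^{m+3}|\Sigma|$ covectors.

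Let $X^\sigma\in\mathcal L$ be the covector that is zero on $\sigma$ and positive elsewhere.

**Proposition 7.** The following are equivalent:

- (i) the order system has a solution;
- (ii) $\mathcal L$ is realizable;
- (iii) $\mathcal L$ is a fiber.

*Proof.* **(i)⇒(ii).** Put $\ell_i(x)=x_a-\sum_j\lambda_{ij}x_{b_j}$ and
$$V=\{x\in\mathbb R^E: x_{d_i}-x_{c_i}=\ell_i(x)\text{ for all }i\}.$$
The sign vector of every point of $V$ is orthogonal to every $C_i$. The coordinates in $F$ can be chosen freely, and each equation can then be solved with $x_{c_i},x_{d_i}>0$.

For each $\sigma\in\Sigma$ we find $x^\sigma\in V$ with sign vector $X^\sigma$. For $\pi_i$, take $0$ on $\pi_i$ and $1$ elsewhere.

For $\gamma=(i,k,J)$, set $x_{b_j}=0$ for $j\notin J$. Since the constraint holds, we can choose positive $x_{b_j}$ for $j\in J$, and then $x_a>0$, with
$$\sum_j\lambda_{ij}x_{b_j}<x_a<\sum_j\lambda_{kj}x_{b_j}.$$
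Set $x_{c_i}=x_{d_k}=0$, $x_{d_i}=\ell_i(x)>0$ and $x_{c_k}=-\ell_k(x)>0$. Solve the remaining equations with positive values.

Scale the points $x^\sigma$ so that their nonzero coordinates are at least $|\Sigma|$. Put
$$K=\operatorname{conv}\{x^\sigma:\sigma\in\Sigma\}+\{u\in V:\|u\|_\infty<1\}.$$
This set is open and convex in $V$. Every convex combination gives weight at least $1/|\Sigma|$ to some $x^\sigma$. So every point of $K$ is positive outside some $\sigma$, and its sign vector lies in $\mathcal L_\sigma$.

Conversely, $V$ projects onto all of $\mathbb R^{\tau_\gamma}$, and onto a hyperplane of $\mathbb R^{\pi_i}$ whose normal has signs $C_i$. Hence every member of $\mathcal L_\sigma$ occurs near $x^\sigma$. So the coordinate functions on $K$ realize $\mathcal L$.

**(ii)⇒(iii).** This is standard. Shrink the convex set to the interior of a polytope that still meets every cell. Then homogenize, and add the facet inequalities and the homogenizing coordinate as new elements.

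**(iii)⇒(i).** Take $\mathcal N$ from Lemma 4. Each $C_i$ is a vector of $\mathcal N$. The set $F$ is shattered, hence independent.

For distinct $i,k,l$, apply Lemma 5 to $X^{\pi_i},X^{\pi_k},X^{\pi_l}$. It shows that $F\cup\{d_i,d_k,d_l\}$ is independent. The set
$$H=B\cup\{d_i,d_k,c_l,d_l\}$$
has the same size, and its closure contains $a$ because of $C_l$. So **$H$ is independent**.

For each pair $i\ne k$, eliminate $a$ between $C_i$ and $-C_k$ to obtain a vector $D_{ik}$. Make these choices so that $D_{ki}=-D_{ik}$. The vector $D_{ik}$ is positive on $c_i,d_k$ and negative on $d_i,c_k$. It vanishes outside $B$ and these four elements.

Define $i\prec_j k$ to mean $D_{ik}(b_j)=+$. This relation is asymmetric. We claim it is transitive.

Suppose $i\prec_jk\prec_jl$ but not $i\prec_jl$. Then $i,k,l$ are distinct and $D_{li}(b_j)\in\{0,+\}$. Eliminate $c_k$ between $D_{ik}$ and $D_{kl}$. The resulting vector $W$ is supported in $H\cup\{c_i\}$ and is positive on $b_j$ and $c_i$. Now eliminate $c_i$ between $W$ and $D_{li}$. The result is supported in $H$ and is positive on $b_j$. This contradicts the independence of $H$.

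So each $\prec_j$ is a strict partial order. Choose positive numbers $\lambda_{ij}$ with $\lambda_{ij}<\lambda_{kj}$ whenever $i\prec_jk$.

Let $\gamma=(i,k,J)$ be a constraint. The product of $D_{ik}$ and $X^{\tau_\gamma}$ is negative at $d_i$. By orthogonality it is positive somewhere. This can happen only at some $b_j$ with $j\in J$. Then $i\prec_jk$, so the constraint holds. ∎

### Proof of Theorem 2

**Part 1.** An order system of width 1 is a digraph, and it is solvable exactly when it is acyclic. Let $\mathcal L_n$ be the COM of the directed cycle $1\to2\to\dots\to n\to1$, where $n\ge2$. It has rank 3 and is not a fiber. Removing any arc gives a realizable COM.

We claim that every minor of $\mathcal L_n$ whose ground set omits some $c_i$ is a fiber. Put $\tau=\{c_i,d_{i+1}\}$, with indices modulo $n$.

Suppose the minor prescribes the sign $0$ or $-$ at $c_i$. Then it uses only covectors of $\mathcal L_{\pi_i}\cup\mathcal L_\tau$. So it is unchanged if we remove an arc other than $i\to i+1$.

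Otherwise $c_i$ is prescribed to be positive, or is simply dropped. Any $X\in\mathcal L_\tau$ used by the minor can then be replaced by $X[c_i\to+]\in\mathcal L_{\pi_{i+1}}$. So the minor is unchanged if we remove the arc $i\to i+1$.

In both cases it is a minor of a realizable COM, which proves the claim. A minimal non-fiber minor of $\mathcal L_n$ therefore has at least $n$ elements, and its rank is at most 3. Since $n$ is arbitrary, there are infinitely many such minors.

**Part 2.** In $\mathcal L_4$, put $E'=\pi_1\cup\pi_2\cup\pi_3$ and $E''=\pi_3\cup\pi_4\cup\pi_1$. The covectors positive outside $E'$ form the COM of the path $1\to2\to3$. Those positive outside $E''$ form the COM of the path $3\to4\to1$.

Both are realizable, both contain the all-plus tope, and their union is $\mathcal L_4$. The maps $g_{E'}$ and $g_{E''}$ send $\mathcal L_4$ into itself, so both tope graphs are gated. Thus the non-fiber $\mathcal L_4$ is their gated amalgam.

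**Part 3.** We reduce from BETWEENNESS, which is NP-complete [15]. The input is an $n$-element set $\Omega$ and a list of triples $(x,y,z)$ of distinct elements. The question is whether some linear order of $\Omega$ puts $y$ between $x$ and $z$ in every triple.

Use width 2, and regard $\lambda_i=(\lambda_{i1},\lambda_{i2})$ as a point of the plane. We use two abbreviations.

- $i\ll k$ stands for the constraints $(i,k,\{1\})$ and $(i,k,\{2\})$. They say that $\lambda_i$ is smaller than $\lambda_k$ in both coordinates.
- $i\parallel k$ stands for $(i,k,\{1,2\})$ and $(k,i,\{1,2\})$. They say that $\lambda_i$ is smaller in one coordinate and larger in the other.

Let $I$ consist of $\Omega$ and two new indices $p_t,q_t$ for each triple $t=(x,y,z)$. Impose $u\parallel v$ for all distinct $u,v\in\Omega$. For each triple impose
$$x\ll p_t,\quad y\ll p_t,\quad z\parallel p_t,\qquad z\ll q_t,\quad y\ll q_t,\quad x\parallel q_t .$$

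In a solution, the first coordinate orders $\Omega$ linearly and the second gives the reverse order. If $z$ lay between $x$ and $y$, then $\lambda_z$ would be smaller than $\lambda_{p_t}$ in both coordinates, contrary to $z\parallel p_t$. Likewise $x$ does not lie between $y$ and $z$. So $y$ lies between $x$ and $z$.

Conversely, given a valid order, place its $r$-th element at $(r,n+1-r)$. Place $p_t$ at the coordinatewise maximum of $\lambda_x$ and $\lambda_y$, plus $(\frac12,\frac12)$. Place $q_t$ in the same way using $\lambda_z$ and $\lambda_y$. All constraints hold.

The associated COM is simple and has rank 4, and its covectors can be listed in polynomial time. By Proposition 7, it is a fiber exactly when a valid order exists. ∎

## 5. Expansion and contraction: proof of Theorem 3

In a hyperplane arrangement one can remove degeneracies by translating the hyperplanes slightly, one after another. By Theorem 1, a COM may have no ambient arrangement, even of pseudohyperplanes. We therefore define the translation intrinsically.

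Fix a COM $\mathcal L$ and an element $e$. Put
$$P=\{X\in\mathcal L:X_e=+\},$$
$$N=\{X\in\mathcal L: X'\le X\text{ for some }X'\in\mathcal L\text{ with }X'_e\ne+\}.$$
So $N$ is the negative halfspace together with all cells whose closure meets the hyperplane $e$; compare the carriers in [2]. Both $P$ and $N$ are upward closed in $\mathcal L$, and $P\cup N=\mathcal L$.

**Lemma 8.** If $X,Y\in N$ and $f\in S(X,Y)$, then some $Z\in N$ eliminates $f$ between $X$ and $Y$.

*Proof.* Choose $X'\le X$ and $Y'\le Y$ in $\mathcal L$ with $X'_e,Y'_e\ne+$. If one of them vanishes at $f$, call it $Z'$. Otherwise $f\in S(X',Y')$, and we let $Z'\in\mathcal L$ eliminate $f$ between them.

We have $e\notin S(X',Y')$ and $S(X',Y')\subseteq S(X,Y)$. So in all cases
$$Z'_f=0,\qquad Z'_e\ne+,\qquad Z'_h\in\{0,(X\circ Y)_h\}\ \text{ for }h\notin S(X,Y).$$
Let $W\in\mathcal L$ eliminate $f$ between $X$ and $Y$. Then $Z=Z'\circ W$ does so too, and $Z\in N$ because $Z'\le Z$. ∎

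Now expand $\mathcal L$ along the cover $(P,N)$, using a new coordinate $e^*$:
$$\widehat{\mathcal L}=(P\times\{+\})\ \cup\ ((P\cap N)\times\{0\})\ \cup\ (N\times\{-\}).$$

**Lemma 9.** $\widehat{\mathcal L}$ is a COM.

*Proof.* Let $(X,s),(Y,t)\in\widehat{\mathcal L}$.

*(FS).* The covector $X\circ-Y$ lies above $X$, so it belongs to each of $P,N$ that contains $X$. If $s\ne0$, it therefore admits the last coordinate $s$. If $s=0$, it lies in $P\cap N$ and admits every last coordinate.

*(SE) at $f\in E$.* Let $Z\in\mathcal L$ eliminate $f$ between $X$ and $Y$.

- If $s,t\in\{0,-\}$, then $X,Y\in N$, and we choose $Z\in N$ by Lemma 8.
- If $s,t\in\{0,+\}$, then $X_e=Y_e=+$, so $Z\in P$ for every choice of $Z$.

Both statements apply when $s=t=0$. So if $\{s,t\}\ne\{+,-\}$, then $(Z,s\circ t)\in\widehat{\mathcal L}$, as required. If $\{s,t\}=\{+,-\}$, the last coordinate is unconstrained, and $Z$ admits one because $P\cup N=\mathcal L$.

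*(SE) at $e^*$.* We may assume $s=+$ and $t=-$, so $X\in P$ and $Y\in N$. We need $Z\in P\cap N$ that agrees with $X\circ Y$ outside $S(X,Y)$.

If $Y_e\ne-$, take $Z=Y\circ X$. If $Y_e=-$, let $W\in\mathcal L$ eliminate $e$ between $X$ and $Y$, and take $Z=W\circ X$. In both cases $Z$ has the required entries, $Z_e=+$, and $Z$ lies above a member of $N$. ∎

Drop the coordinate $e$ from $\widehat{\mathcal L}$ and rename $e^*$ as $e$. In the tope graph this contracts the edges of the old class $e$. We obtain a COM on $E$:
$$\Phi_e\mathcal L=\{X[e\to s]:(X,s)\in\widehat{\mathcal L}\}.$$

Call an element $f$ *free* in a COM if, for every covector $X$ with $X_f=0$, both $X[f\to+]$ and $X[f\to-]$ are covectors.

**Lemma 10.**

- (a) Every tope of $\mathcal L$ is a tope of $\Phi_e\mathcal L$.
- (b) Every set shattered by $\Phi_e\mathcal L$ is shattered by $\mathcal L$.
- (c) The element $e$ is free in $\Phi_e\mathcal L$, and so is every element that is free in $\mathcal L$.

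*Proof.* (a) If $X_e=+$ then $X\in P$, and if $X_e=-$ then $X\in N$.

(b) The two COMs have the same restriction to $E\setminus\{e\}$. So we only need to consider a set $D\ni e$ shattered by $\Phi_e\mathcal L$, and we know that $\mathcal L$ shatters $D\setminus\{e\}$.

Some covector of $\Phi_e\mathcal L$ vanishes on $D$. It comes from some $X\in P\cap N$ that vanishes on $D\setminus\{e\}$. Choose $X'\le X$ in $\mathcal L$ with $X'_e\ne+$. Since $X_e=+$, the covector $X'$ vanishes on all of $D$.

Thus $X$ and $X'\circ-X$ both vanish on $D\setminus\{e\}$ and have opposite nonzero signs at $e$. Compose each of them with covectors realizing the patterns on $D\setminus\{e\}$. This gives every pattern in $\{+,-\}^D$.

(c) A member of $P\cap N$ admits all three last coordinates, so $e$ is free.

Let $f\ne e$ be free in $\mathcal L$, and let $(X,s)\in\widehat{\mathcal L}$ with $X_f=0$. The covectors $X[f\to\pm]$ of $\mathcal L$ lie above $X$. Since $P$ and $N$ are upward closed, $(X[f\to\pm],s)\in\widehat{\mathcal L}$. ∎

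*Proof of Theorem 3.* Let $E=\{e_1,\dots,e_n\}$, put $\mathcal L^*=\Phi_{e_n}\cdots\Phi_{e_1}\mathcal L$, and let $\mathcal A$ be the tope set of $\mathcal L^*$. By Lemma 10(a) and (b), $\mathcal A$ contains the topes of $\mathcal L$ and shatters exactly the same sets.

By Lemma 10(c), every element is free in $\mathcal L^*$. So the zeros of any covector of $\mathcal L^*$ can be replaced by arbitrary signs.

Suppose $\mathcal A$ shatters $D$. Then some covector of $\mathcal L^*$ vanishes on $D$. Replace its zeros outside $D$ by $+$, and fill $D$ in all possible ways. This gives a subcube of $\mathcal A$ with free coordinates $D$. Hence $\mathcal A$ is ample. ∎

## 6. Concluding remarks

By Theorem 3, every bound in terms of VC-dimension for (not necessarily proper) sample compression of ample sets also holds for COMs. With [14], this recovers labeled schemes of size $d$. Proper labeled schemes of that size were constructed by a different method in [8].

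Our obstructions to being a fiber use covectors whose zero sets are not shattered. Ample systems have no such covectors, so the fiber conjecture restricted to Lawrence's lopsided sets is not decided here. We also do not know whether a counterexample with fewer than six elements exists.
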